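# A short proof of the comparison principle for controlled gradient flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conforti, Kraaij and Tonon proved a comparison principle for the Hamilton–Jacobi equation of a controlled gradient flow on a metric space. We give a short, self-contained proof. It tests the subsolution and the supersolution with squared distances from one common centre, which moves along the gradient flow. The only maximizer required is that of a continuous function on a compact interval. The proof needs no completeness, no geodesics and no "regularized geodesics" hypothesis. It also shows that the Tataru distance can be omitted from the test functions.

## 1. Introduction

### 1.1. Setting

The equation is formally

$$
f-\lambda Hf=h,\qquad Hf=-\langle \operatorname{grad} f,\operatorname{grad}\mathcal E\rangle+\tfrac12\|\operatorname{grad} f\|^2 .
$$

We use its rigorous formulation from [CKT1].

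Let $(E,d)$ be a metric space and let $\mathcal E:E\to(-\infty,+\infty]$ be lower semicontinuous, with $D=\{\mathcal E<\infty\}\neq\emptyset$. Fix $\kappa\in\mathbb R$, $\lambda>0$ and bounded functions $h^\dagger,h^\ddagger:E\to\mathbb R$.

An *EVI curve* is a continuous curve $(z_t)_{t\ge t_0}$ in $D$ such that

$$
\frac12\frac{\mathrm d^+}{\mathrm dt}d^2(x,z_t)\le \mathcal E(x)-\mathcal E(z_t)-\frac\kappa2 d^2(x,z_t)
\qquad (x\in D,\ t\ge t_0). \tag{EVI}
$$

Here $\mathrm d^+/\mathrm dt$ is the upper right derivative. A time shift of an EVI curve is again an EVI curve.

For $s>0$ and $z\in D$, define

$$
\begin{aligned}
q_s(x,y)&=\frac{d^2(x,y)}{2s},\\
G^\dagger_{s,z}(x)&=\frac{\mathcal E(z)-\mathcal E(x)}{s}+\Big(\frac1s-\kappa\Big)q_s(x,z),\\
G^\ddagger_{s,z}(y)&=\frac{\mathcal E(y)-\mathcal E(z)}{s}+\Big(\frac1s+\kappa\Big)q_s(y,z).
\end{aligned}
$$

Operators are sets of pairs of functions. The *quadratic operators* are

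$$
Q_\dagger=\{(q_s(\cdot,z),\,G^\dagger_{s,z}) : s>0,\ z\in D\},\qquad
Q_\ddagger=\{(-q_s(\cdot,z),\,G^\ddagger_{s,z}) : s>0,\ z\in D\}.
$$

In [CKT1] they are called $H_{\mathrm{can},\dagger}$ and $H_{\mathrm{can},\ddagger}$.

Suppose now that $\mathcal E$ has an $\mathrm{EVI}_\kappa$ gradient flow on $E$. This is a semigroup $(S_t)_{t\ge0}$ of continuous maps whose trajectories are continuous on $[0,\infty)$, lie in $D$ for $t>0$, and satisfy (EVI). The *Tataru distance* is

$$
d_T(x,m)=\inf_{t\ge0}\big\{t+e^{\min(\kappa,0)\,t}\,d(x,S_tm)\big\}\in[0,\infty).
$$

The operators $H_\dagger$ and $H_\ddagger$ consist, respectively, of the pairs

$$
\big(q_s(\cdot,z)+b\,d_T(\cdot,m)+c,\ \ G^\dagger_{s,z}+\beta_b\big)
\quad\text{and}\quad
\big(-q_s(\cdot,z)-b\,d_T(\cdot,m)+c,\ \ G^\ddagger_{s,z}-\beta_b\big),
$$

where $s,b>0$, $c\in\mathbb R$, $z\in D$, $m\in E$, and

$$
\beta_b=b+\frac bs\,d(\cdot,z)+\frac{b^2}2 .
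$$

This is [CKT1, Definition 2.11], with the parameter $a$ there written as $1/s$.

**Definition.** Let $A$ be an operator. A bounded function $u$ is a *subsolution for $A$* if for every $(f,g)\in A$ there is a sequence $(x_n)$ with

$$
(u-f)(x_n)\to\sup_E(u-f),\qquad \limsup_n\,(u-\lambda g-h^\dagger)(x_n)\le0 .
$$

A bounded function $v$ is a *supersolution for $A$* if for every $(f,g)\in A$ there is a sequence $(y_n)$ with

$$
(v-f)(y_n)\to\inf_E(v-f),\qquad \liminf_n\,(v-\lambda g-h^\ddagger)(y_n)\ge0 .
$$

This is [CKT1, Definition 2.12], except that we do not require $u$ and $v$ to be semicontinuous.

### 1.2. What was known

**Theorem 1** (Conforti–Kraaij–Tonon [CKT1, Theorem 2.13]). *Assume that:*

1. *$E$ is complete and geodesic;*
2. *$\mathcal E$ has an $\mathrm{EVI}_\kappa$ gradient flow on $E$;*
3. *the regularized geodesics condition [CKT1, Assumption 2.9] holds.*

*Let $h^\dagger,h^\ddagger$ be bounded and uniformly continuous. Let $u$ be an upper semicontinuous subsolution for $H_\dagger$, and $v$ a lower semicontinuous supersolution for $H_\ddagger$. Then*

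$$
\sup_E(u-v)\le\sup_E(h^\dagger-h^\ddagger). \tag{1}
$$

Condition 3 asks that geodesics can be approximated by curves along which the initial derivative of $\mathcal E$ is controlled by its metric slope. We will not use it.

Theorem 1 builds on the Hilbert space theory of Tataru [T1, T2] and Crandall–Lions [CL]. It also builds on work of Feng–Katsoulakis [FK] and Feng–Mikami–Zimmer [FMZ] for energies with compact sublevel sets.

The proof in [CKT1] quadruples the variables and penalizes two of them by the energy. It produces a maximizer by Ekeland's principle for the Tataru distance, after establishing the necessary properties of that distance. It then proves two estimates in which the squared slope of $\mathcal E$ appears with opposite signs. One uses the energy identity and the regularity theory of EVI flows, and the other uses condition 3.

We know of no other proof of Theorem 1. The sequels [CKT2, CKTT] derive their uniqueness results from it. The quadratic operators appear in [CKT1, §2.2] as a first attempt, and [CKT2, §2.3] states that the authors could not connect them to the test functions for which comparison was known.

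### 1.3. What is new

We prove the following stronger statement directly.

**Theorem 2.** *Assume that the starting points of EVI curves are dense in $E$, and that $h^\dagger$ is uniformly continuous. If $u$ is a subsolution for $Q_\dagger$ and $v$ is a supersolution for $Q_\ddagger$, then (1) holds.*

Section 2 proves Theorem 2. Section 3 deduces Theorem 1 from it in a few lines, without conditions 1 and 3. These two sections are the entire proof. They use no variational principle, no metric slope, no energy penalization and no theorem about gradient flows. The only property of $d_T$ they use is $0\le d_T<\infty$. Section 4 is an optional supplement that weakens the continuity assumption on $h^\dagger$.

The idea is to replace the usual doubling penalty $q_T(x,y)$ by

$$
P_t(x,y)=q_t(x,z_t)+q_{T-t}(y,z_t),\qquad 0<t<T, \tag{2}
$$

where $(z_t)$ is an EVI curve. Maximizing $u(x)-v(y)-P_t(x,y)$ is then two separate problems, and the definition of sub- and supersolution supplies an optimizing sequence for each. By (EVI), the difference of the two Hamiltonians is at most $-\partial_tP_t-2\kappa P_t$. It therefore suffices to find a time at which the penalty is small and the supremum is barely increasing.

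Several ingredients are classical. The two separate problems are Hopf–Lax convolutions; see [AGS, §3.1] for their time derivatives in metric spaces and [K] for their differentiation along curves. We show that the penalty is small as in [CIL, Lemma 3.1]. Moving the centre of a squared distance by (EVI) also occurs in [CKT1, Lemma 3.3], following [FMZ]. The new step is to use a single centre and to vary the two weights as it moves. This produces the drift terms and the quadratic terms of both Hamiltonians at once.

## 2. Proof of Theorem 2

**Lemma 3.** *Fix an EVI curve, a time $t$ in its domain, and $s>0$. As $\tau\downarrow0$, uniformly for $x$ in any bounded subset of $D$,*

$$
\begin{aligned}
q_s(x,z_t)-q_{s+\tau}(x,z_{t+\tau})&\ge\tau\big[\,G^\dagger_{s,z_t}(x)+2\kappa\, q_s(x,z_t)\big]-o(\tau),\\
q_s(x,z_t)-q_{s-\tau}(x,z_{t+\tau})&\ge\tau\big[-G^\ddagger_{s,z_t}(x)+2\kappa\, q_s(x,z_t)\big]-o(\tau).
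\end{aligned}
$$

*Proof.* Recall the mean value inequality: if $\phi$ is continuous on $[a,b]$ and has upper right derivative at most $K$ on $[a,b)$, then $\phi(b)-\phi(a)\le K(b-a)$. Indeed, for each $K'>K$ the function $\phi(r)-K'r$ can attain its minimum only at $b$.

Write $q=q_s(x,z_t)$. For $r\in[t,t+\tau]$, continuity of the curve and lower semicontinuity of $\mathcal E$ give

$$
q_s(x,z_r)=q+o(1),\qquad \mathcal E(z_r)\ge\mathcal E(z_t)-o(1),
$$

uniformly in $r$ and in $x$ from a bounded set. Divide (EVI) by $s$ and apply the mean value inequality:

$$
q-q_s(x,z_{t+\tau})\ge\tau\Big[\frac{\mathcal E(z_t)-\mathcal E(x)}s+\kappa q\Big]-o(\tau).
$$

The error term does not involve $\mathcal E(x)$. Moreover,

$$
q_s(x,z_{t+\tau})-q_{s\pm\tau}(x,z_{t+\tau})
=\pm\frac{\tau}{s\pm\tau}\,q_s(x,z_{t+\tau})
=\pm\frac{\tau q}{s}+o(\tau).
$$

Adding the last two displays gives both claims. ∎

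*Proof of Theorem 2.* Put $\Phi(x,y)=u(x)-v(y)$. For $T>0$, let

$$
M(T)=\sup_{E\times E}(\Phi-q_T),\qquad \delta(T)=2\big(M(2T)-M(T)+T^2\big).
$$

The function $M$ is finite, nondecreasing and at least $\sup(u-v)$. It therefore has a finite limit at $0$, so $\delta(T)\to0$ as $T\downarrow0$.

Fix $T>0$. For any curve, the triangle and Cauchy–Schwarz inequalities show that the penalty (2) satisfies

$$
q_T\le P_t. \tag{3}
$$

**Step 1: choice of the curve and the time.** Choose $\bar x,\bar y$ with

$$
(\Phi-q_T)(\bar x,\bar y)>M(T)-T^2.
$$

Choose $t_0\in(0,T/2)$ so small that this remains true with $q_{T-t_0}$ in place of $q_T$. Then choose an EVI curve $(z_t)_{t\ge t_0}$ with $z_{t_0}$ so close to $\bar x$ that it remains true with $P_{t_0}$ in place of $q_T$.

On the interval $I=[t_0,t_0+T/2]\subset(0,T)$, define

$$
w(t)=\sup_{E\times E}(\Phi-P_t).
$$

Then $w(t_0)>M(T)-T^2$, and $w\le M(T)$ by (3).

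The function $w$ is continuous. Indeed, comparison with the pair $(z_t,z_t)$ shows that only pairs with $P_t\le2\|\Phi\|_\infty$ matter in the supremum. These pairs lie in a bounded set independent of $t\in I$. For $(x,y)$ in that set, the functions $t\mapsto P_t(x,y)$ are equicontinuous on $I$.

From now on, let $t$ be a maximizer of $r\mapsto w(r)-2T(r-t_0)$ on $I$. At the right endpoint this function is at most $M(T)-T^2<w(t_0)$, so $t$ is not the right endpoint. Hence

$$
w(t)>M(T)-T^2,\qquad w(t+\tau)\le w(t)+2T\tau\quad\text{for small }\tau>0. \tag{4}
$$

**Step 2: testing the equations.** Let $z=z_t$. Test $u$ with $q_t(\cdot,z)$ and $v$ with $-q_{T-t}(\cdot,z)$, and let $(x_n)$ and $(y_n)$ be the resulting sequences. They are bounded, because they are optimizing sequences and $u,v$ are bounded. They eventually lie in $D$, because $G^\dagger=-\infty$ and $G^\ddagger=+\infty$ outside $D$. Set

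$$
p_n=P_t(x_n,y_n),\qquad \Gamma_n=G^\dagger_{t,z}(x_n)-G^\ddagger_{T-t,z}(y_n).
$$

Since $\Phi-P_t$ is the sum of a function of $x$ and a function of $y$, the definition of sub- and supersolution gives

$$
\Phi(x_n,y_n)-p_n\to w(t), \tag{5}
$$

$$
\limsup_n\big[\Phi(x_n,y_n)-\lambda\Gamma_n-h^\dagger(x_n)+h^\ddagger(y_n)\big]\le0. \tag{6}
$$

By (3) we have $q_{2T}(x_n,y_n)\le p_n/2$, so $\Phi(x_n,y_n)-p_n/2\le M(2T)$. By (4) and (5), $\Phi(x_n,y_n)-p_n>M(T)-T^2$ for large $n$. Subtracting, and using (3) again, we get for large $n$

$$
p_n\le\delta(T),\qquad d(x_n,y_n)\le\sqrt{2T\delta(T)}. \tag{7}
$$

**Step 3: moving the centre.** Use (4), then the first inequality of Lemma 3 with $s=t$ and the second with $s=T-t$:

$$
\begin{aligned}
w(t)+2T\tau&\ge(\Phi-P_{t+\tau})(x_n,y_n)\\
&\ge\Phi(x_n,y_n)-p_n+\tau(\Gamma_n+2\kappa p_n)-o(\tau).
\end{aligned}
$$

The error is uniform in $n$. Let $n\to\infty$, using (5) and (7). Then divide by $\tau$ and let $\tau\downarrow0$. This gives

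$$
\limsup_n\Gamma_n\le2T+2|\kappa|\,\delta(T). \tag{8}
$$

Let $\omega$ be a nondecreasing modulus of continuity of $h^\dagger$. Since $p_n\ge0$, relations (4)–(8) yield

$$
\begin{aligned}
\sup_E(u-v)-T^2&\le w(t)\le\liminf_n\Phi(x_n,y_n)\\
&\le\sup_E(h^\dagger-h^\ddagger)+\omega\big(\sqrt{2T\delta(T)}\big)+2\lambda\big(T+|\kappa|\,\delta(T)\big).
\end{aligned}
$$

Letting $T\downarrow0$ proves (1). ∎

## 3. Proof of Theorem 1

For $x\in E$ and $\sigma>0$, the curve $(S_tx)_{t\ge\sigma}$ is an EVI curve, and $S_\sigma x\to x$ as $\sigma\downarrow0$. So the starting points of EVI curves are dense. By Theorem 2, it remains to show that $u$ is a subsolution for $Q_\dagger$ and $v$ is a supersolution for $Q_\ddagger$.

Fix $s>0$ and $z\in D$, and write $q=q_s(\cdot,z)$. Use the pairs in $H_\dagger$ and $H_\ddagger$ with $m=z$, $c=0$ and $b=1/n$. Take a sufficiently late term of each resulting sequence. Since $d_T\ge0$, we obtain points $x_n,y_n$ such that, for all $x\in E$,

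$$
(u-q)(x_n)\ge(u-q)(x)-\frac{d_T(x,z)+1}n,\qquad
(v+q)(y_n)\le(v+q)(x)+\frac{d_T(x,z)+1}n,
$$

and

$$
\begin{aligned}
(u-\lambda G^\dagger_{s,z}-h^\dagger)(x_n)&\le\lambda\beta_{1/n}(x_n)+\tfrac1n,\\
(v-\lambda G^\ddagger_{s,z}-h^\ddagger)(y_n)&\ge-\lambda\beta_{1/n}(y_n)-\tfrac1n .
\end{aligned}
$$

Let $n\to\infty$ in the first pair of inequalities, with $x$ fixed. It follows that $(x_n)$ is a maximizing sequence for $u-q$ and $(y_n)$ is a minimizing sequence for $v+q$. Both sequences are therefore bounded, so $\beta_{1/n}(x_n)\to0$ and $\beta_{1/n}(y_n)\to0$. The second pair of inequalities now gives the required sub- and supersolution conditions. ∎

## 4. Supplement: weaker continuity of the data

This section is not needed for Theorem 1. Remark 2.15 of [CKT1] asserts that the uniform continuity assumption can be localized. Our argument gives this too, after adding a logarithmic weight.

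**Proposition 4.** *Theorem 2 remains true if $h^\dagger$ is only assumed uniformly continuous on each bounded set on which $\mathcal E$ is bounded above. By Section 3, the same holds for Theorem 1.*

*Proof.* Fix an EVI curve $(\gamma_r)_{r\ge0}$ and put $z_*=\gamma_0$. For $r\in[0,1]$, the curve is bounded and $\mathcal E(\gamma_r)$ is bounded below. The mean value inequality applied to (EVI) on $[0,1]$ therefore gives $\mathcal E\ge-C(1+d^2(\cdot,z_*))$ for some constant $C$. Define

$$
\ell(x)=\log\big(1+d^2(x,z_*)\big),\qquad
k(x)=\frac{2\mathcal E(z_*)-2\mathcal E(x)-\kappa\, d^2(x,z_*)}{1+d^2(x,z_*)} .
$$

Then $\ell$ is $1$-Lipschitz, and $k\le C_0$ for some constant $C_0$. By (EVI), $\frac{\mathrm d^+}{\mathrm dt}\ell(z_t)\le k(z_t)$ along every EVI curve.

Fix $\varepsilon\in(0,1)$ and let $T\le1$. We repeat Section 2 with

$$
\begin{aligned}
\Phi(x,y)&=(1+\varepsilon)u(x)-v(y),\\
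M(T)&=\sup_{x,y}\big[\Phi(x,y)-\varepsilon\ell(x)-q_T(x,y)\big],\\
\widetilde P_t(x,y)&=P_t(x,y)+\varepsilon\big[q_t(x,z_t)+\ell(z_t)+t/2\big],\\
w(t)&=\sup_{E\times E}(\Phi-\widetilde P_t).
\end{aligned}
$$

Define $\delta$ from $M$ as before. It is bounded on $(0,1]$ and tends to $0$ at $0$.

Since $d(x,z_t)\le q_t(x,z_t)+t/2$, we have

$$
\widetilde P_t(x,y)\ge P_t(x,y)+\varepsilon\ell(x). \tag{9}
$$

In particular $w\le M(T)$. Also, $\widetilde P_{t_0}(\bar x,\bar y)$ tends to $q_T(\bar x,\bar y)+\varepsilon\ell(\bar x)$ when first $z_{t_0}\to\bar x$ and then $t_0\downarrow0$. So Step 1 applies and gives a curve and a time $t$ satisfying (4).

Take $z$, $x_n$, $y_n$ and $p_n=P_t(x_n,y_n)$ as in Step 2. The part of $\Phi-\widetilde P_t$ that depends on $x$ is $(1+\varepsilon)(u-q_t(\cdot,z))$. Hence $(\Phi-\widetilde P_t)(x_n,y_n)\to w(t)$. By (9) and (3),

$$
(\Phi-\widetilde P_t)(x_n,y_n)+p_n/2\le M(2T),
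$$

so (7) still holds. Step 3 now gives

$$
\limsup_n\big[(1+\varepsilon)G^\dagger_{t,z}(x_n)-G^\ddagger_{T-t,z}(y_n)\big]\le B,
\qquad B:=2T+4|\kappa|\,\delta(T)+\varepsilon k(z)+\frac\varepsilon2 .
$$

By the sub- and supersolution inequalities,

$$
\limsup_n\big[\Phi(x_n,y_n)-(1+\varepsilon)h^\dagger(x_n)+h^\ddagger(y_n)\big]\le\lambda B. \tag{10}
$$

We next locate the sequences. The following bounds may depend on $\varepsilon$, but not on $T$.

- We have $\Phi(z_*,z_*)-1\le w(t)\le\|\Phi\|_\infty-\varepsilon\ell(z)$. This bounds $d(z,z_*)$.
- The left side of (10) is bounded below, so $k(z)$ is bounded below. Hence $\mathcal E(z)$ is bounded above.
- For large $n$, the estimate $p_n\le\delta(T)$ bounds $d(x_n,z)$ and $d(y_n,z)$.
- For large $n$, the sub- and supersolution inequalities give $G^\dagger_{t,z}(x_n)\ge-C_1$ and $G^\ddagger_{T-t,z}(y_n)\le C_1$, with $C_1$ independent of $T$. Multiplying by $t$ and $T-t$ respectively, we get
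$$
\max\{\mathcal E(x_n),\mathcal E(y_n)\}\le\mathcal E(z)+(1+|\kappa|)\,\delta(T)+C_1 .
$$

Thus $x_n,y_n$ eventually lie in a bounded set, independent of $T$, on which $\mathcal E$ is bounded above. The function $h^\dagger$ is uniformly continuous on this set.

Since $\widetilde P_t\ge0$, we have $\liminf_n\Phi(x_n,y_n)\ge M(T)-T^2$. Combine this with (7), (10) and $k\le C_0$, and let $T\downarrow0$. For every $x\in E$ we obtain

$$
(1+\varepsilon)u(x)-v(x)-\varepsilon\ell(x)\le\sup_E(h^\dagger-h^\ddagger)+\varepsilon\big(\|h^\dagger\|_\infty+\lambda C_0+\lambda/2\big).
$$

Letting $\varepsilon\downarrow0$ proves (1). ∎
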